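\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,slashed,bm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eh}{\hat\epsilon}
\newcommand{\tttt}{t\bar t t\bar t}

\title{Analytic study of four-top operators in four top quark production,\\
at and beyond the tree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive in closed form the threshold interference between the Standard Model
and the five 4-heavy SMEFT operators in four top quark production, keeping
gluon, photon, $Z$ and Higgs exchange with exact masses. The formally
subleading electroweak term exceeds the QCD one for every operator, and its
largest piece is Goldstone exchange, which is of Yukawa strength. Resolving the
result in colour, we obtain the threshold-singular next-to-leading-order QCD
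corrections to both terms. Moreover, we show that at large transverse momentum
the Yukawa interference cancels at leading-logarithmic accuracy, so that the
hierarchy reverses for four of the five operators.
\end{abstract}

\section{Introduction}
Four top quark production is the most direct probe of top-quark contact
interactions. It also defies coupling-constant power counting, already in the
Standard Model (SM)~\cite{FPZ}. In the SM Effective Field Theory (SMEFT),
Refs.~\cite{ElFaham,Aoude} found by Monte Carlo integration that the
interference of every 4-heavy operator is dominated by electroweak (EW) rather
than QCD amplitudes; see also Refs.~\cite{Darme,DRV}.

This finding has remained numerical and confined to the tree level.
Next-to-leading-order (NLO) corrections are known for the smaller, purely QCD
interference~\cite{SMEFTatNLO}. Recent fits~\cite{DiNoi,Haisch} use tree-level
predictions, since the complete NLO calculation is beyond present automated
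tools~\cite{DiNoi}. Soft-gluon resummation is available for the SM
process~\cite{vBKM,vBKLS}.

In this work we compute the interference analytically, at threshold and at
large transverse momentum. This identifies the origin of the hierarchy,
determines where it fails and gives, to our knowledge, the first radiative
corrections to the dominant EW term. The colour-singlet part of our pure-QCD
amplitude is known from quarkonium physics~\cite{Lansberg,Sang} and serves as a
check. All numbers are evaluations of the formulae below; no simulation is used.

\section{Four-fermion operators and coupling expansion}
We use the operator conventions of Ref.~\cite{Aoude}. Let $V^\mu,A^\mu,S,P$ be
the bilinears $\bar t\,\Gamma\, t$ with
$\Gamma=\gamma^\mu,\gamma^\mu\gamma_5,1,\gamma_5$. By Fierz identities, the
four-top parts of the five operators reduce to $\sum_i c_i\OO_i/\Lambda^2$, with
\begin{equation}
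\OO_{R,L}=\tfrac14(V\pm A)^2,\qquad \OO_1=\tfrac14(V^2-A^2),\qquad
\OO_8=\tfrac14(P^2-S^2)-\tfrac16\OO_1 ,
\label{eq:ops}
\end{equation}
and $c_R=c_{tt}^1$, $c_L=c_{QQ}^1/2+c_{QQ}^8/6$, $c_1=c_{Qt}^1$, $c_8=c_{Qt}^8$.
As in Ref.~\cite{ElFaham}, $\sigma_3$ denotes the $\mathcal O(\alpha_s^3)$
interference and $\sigma_2$ the sum of the $\mathcal O(\alpha_s^2\alpha)$ and
$\mathcal O(\alpha_s^2\alpha_t)$ terms. The top quark is treated as stable, with
mass $m$, and bottom-quark initial states are neglected.

In the Feynman gauge, EW exchange with momentum $q$ between two top lines is
described by
\begin{equation}
\mathcal L_{\rm EW}=\frac{e^2Q_t^2\,V^2}{2q^2}
+\frac{g_Z^2(v_tV-a_tA)^2}{2(q^2-m_Z^2)}
+\frac{y\,P^2}{2(q^2-m_Z^2)}-\frac{y\,S^2}{2(q^2-m_H^2)} ,
\label{eq:LEW}
\end{equation}
where $g_Z=2m_Z/v$, $a_t=\frac14$, $v_t=\frac14-\frac23s_w^2$ and
$y=m^2/v^2=2\pi\alpha_t$. The third term is Goldstone exchange, whose strength
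in four-top production was noted in Ref.~\cite{Cheung}. In the unitary gauge it
is the longitudinal part of the $Z$ propagator, and it is then counted as
$\mathcal O(\alpha)$ although it is proportional to $\alpha_t$.

\section{Threshold amplitudes}
This section derives the $gg\to\tttt$ amplitudes at $\hat s=16m^2$. We set
$m=1$, so that every top has momentum $p=(1,\bm 0)$ and the gluons have
$k_i=2(1,0,0,n_i)$, with $n_1=-n_2=1$. Their colour matrices are $T_1=T^a$ and
$T_2=T^b$, and their helicities are $\lambda_i$. We take
$\bm\epsilon_1=(1,i,0)/\sqrt2$, with $\bm\epsilon_2=\bm\epsilon_1^*$ for $(++)$
and $\bm\epsilon_2=\bm\epsilon_1$ for $(+-)$. The other two helicity
configurations follow from CP. We define
\begin{equation}
\eh_i=\bm\sigma\cdot\bm\epsilon_i,\qquad X_i=\eh_iT_i,\qquad
H=\{T^a,T^b\},\qquad K=[T^a,T^b].
\end{equation}
Following Refs.~\cite{BG,Brown}, we solve the classical field equations in the
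background $\mathcal A$ of the two gluons, with $g_s$ absorbed into
$\mathcal A$. The amplitude is the part of the quartic interaction that is
linear in each gluon. Subscripts $0,1,2,12$ indicate which gluons a quantity
contains.

\paragraph{Top-quark lines}
The Yang--Mills equation gives $\mathcal A_{12}^{\,\mu}=\delta^{\mu}_3K/4$ for
$(++)$ and zero for $(+-)$. We iterate
$\psi=-(\slashed q+1)\slashed{\mathcal A}\psi/(q^2-1)$, starting from
$(\psi_L,\psi_R)=(-\eta,\eta)$. At first order $q=k_i-p$ and $q^2-1=-4$. At
second order the propagator is $(1+3\gamma^0)/8$. It acts on
$(-H-\frac34\sigma_zK,\ \frac14\sigma_zK)\eta$ for $(++)$, while for $(+-)$ the
source vanishes because $\eh_1\eh_2=0$. Treating the outgoing quark spinor
$\xi^\dagger$ likewise, we find
\begin{gather}
\psi_R=U\eta,\qquad \psi_L=-U'\eta,\qquad
\psi_L^\dagger=\xi^\dagger U,\qquad \psi_R^\dagger=\xi^\dagger U',\nonumber\\
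\begin{aligned}
(++):&\quad U=1-X_1-X_2-\tfrac18(3H+2\sigma_zK), & U'&=1+\tfrac18H,\\
(+-):&\quad U=1-X_1, & U'&=1+X_2 .
\end{aligned}
\end{gather}
Between $\xi^\dagger$ and $\eta$, the bilinears are
$V^\mu,A^\mu=U'\sigma^\mu U\mp U\bar\sigma^\mu U'$ and $S,P=U^2\mp U'^2$. The
non-zero components that we need are
\begin{align}
&V_0^j=2\sigma^j,\qquad A_0^0=P_0=2,\nonumber\\
&V_i^j=-2\lambda_i\epsilon_i^jT_i,\qquad A_i^j=-[\sigma^j,X_i],\qquad
A_i^0=P_i=-2\lambda_iX_i,\qquad S_i=-2X_i,\nonumber\\
(++):\ \ &V_{12}^j=-\tfrac12(\sigma^jH+\delta^{j3}K),\quad
A_{12}^j=-\tfrac14[\sigma^j,\sigma_z]K,\quad
P_{12}=-A_{12}^0=\tfrac12(H+\sigma_zK),\nonumber\\
(+-):\ \ &V_{12}^j=-2\epsilon_1^j\eh_1H,\qquad A_{12}^j=2\epsilon_1^j\eh_1K .
\label{eq:bil}
\end{align}
They satisfy the Ward identities $q\cdot V=0$ and $q\cdot A=2P$.

If both gluons attach to one line, the exchanged boson has $q^2=4$; otherwise
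it has $q^2=-4$. We therefore define the timelike and spacelike products
$V_t=V_0\cdot V_{12}$ and $V_s=V_1\cdot V_2$, and similarly for $A$, $S$ and
$P$. We also need $B_t=V_0\cdot A_{12}+A_0\cdot V_{12}$ and
$B_s=V_1\cdot A_2+A_1\cdot V_2$. Note that $S_t=0$ and $P_t=-A_t$. With
$r_{Z,H}=m_{Z,H}^2/m^2$, eqs.~\eqref{eq:ops} and \eqref{eq:LEW} give the
amplitudes
\begin{align}
W_{R,L}&=\tfrac12\big[V_t+V_s+A_t+A_s\pm(B_t+B_s)\big],\qquad
W_1=\tfrac12(V_t+V_s-A_t-A_s),\nonumber\\
W_8&=\tfrac12(P_t+P_s-S_s)-\tfrac16W_1,\label{eq:Wi}\\
W_{\rm EW}&=y\Big[\frac{S_s}{4+r_H}-\frac{A_t}{4-r_Z}-\frac{P_s}{4+r_Z}\Big]
+\frac{e^2Q_t^2}{4}(V_t-V_s)
+g_Z^2\Big[\frac{Z_t}{4-r_Z}-\frac{Z_s}{4+r_Z}\Big],\label{eq:WEW}
\end{align}
where $Z_x=v_t^2V_x+a_t^2A_x-v_ta_tB_x$ for $x=t,s$.

\paragraph{Gluon exchange}
The octet current is $j^{c\mu}=U'\sigma^\mu T^cU-U\bar\sigma^\mu T^cU'$. In the
background Feynman gauge the exchanged gluon has the kinetic operator
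$\mathcal Ka^\nu=D^2a^\nu+2i[F^{\mu\nu},a_\mu]$. Expanding
$-\frac12g_s^2\,j\mathcal K^{-1}j$ around $a_0=j_0/4=(0,\bm\sigma T^c/2)$ gives
\begin{equation}
W_g/g_s^2=j_{12}\cdot a_0+\tfrac12a_0\cdot\mathcal K_{12}a_0
-\tfrac14(j_1+\mathcal K_1a_0)\cdot(j_2+\mathcal K_2a_0).
\end{equation}
Let $C_i=[T_i,T^c]$ and $N_i=\{T_i,T^c\}$. Listing (time; transverse; $z$)
components in the first line, we have
\begin{gather*}
j_i=\big(\eh_iC_i;\,-\bm\epsilon_i(n_i\sigma_zC_i+\lambda_iN_i);\,n_i\eh_iC_i\big),
\qquad
\mathcal K_ia_0=2\big(-\eh_iC_i;\,n_i\bm\epsilon_i\sigma_zC_i;\,-n_i\eh_iC_i\big),\\
\mathcal K_{12}a_0^j=\bm\epsilon_1\!\cdot\!\bm\epsilon_2\,
\{{\rm ad}\,T^a,{\rm ad}\,T^b\}\,a_0^j
-2(\epsilon_1^k\epsilon_2^j-\epsilon_2^k\epsilon_1^j)\,({\rm ad}\,K)\,a_0^k .
\end{gather*}
The current $j_{12}^{cj}$ equals $-\frac14\{H+\sigma_zK,\sigma^jT^c\}$ for
$(++)$ and $-2\epsilon_1^j\eh_1(T^aT^cT^b+T^bT^cT^a)$ for $(+-)$. We denote the
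two top lines by a tensor product and set $\Sigma=\sigma^j\otimes\sigma^j$ and
$\tau=T^c\otimes T^c$. Then
\begin{align}
W_g^{++}/g_s^2={}&\tfrac18\{(H+\sigma_zK)\otimes1,\Sigma\tau\}
+\tfrac14\Sigma\,C_1\otimes C_2
-\tfrac14(\eh_1\otimes\eh_2-\eh_2\otimes\eh_1)[K\otimes1,\tau]\nonumber\\
&-\tfrac12\eh_1C_1\otimes\eh_2C_2
-\tfrac14(\sigma_zC_1-N_1)\otimes(\sigma_zC_2+N_2),\nonumber\\
W_g^{+-}/g_s^2={}&\eh_1\otimes\eh_1\big[(T^aT^cT^b+T^bT^cT^a)\otimes T^c
-\tfrac12C_1\otimes C_2\big].
\label{eq:Wg}
\end{align}

\paragraph{Spin and colour decomposition}
Fermi statistics forces the $tt$ pair to be a spin-0 colour sextet or a spin-1
antitriplet, and analogously for $\bar t\bar t$. Each $W$ is thus a matrix
between such states, and the amplitude for labelled particles is $4g_s^2W$.
The colour exchange operator $\EE$ equals $+1$ on spin 0 and $-1$ on spin 1.
Define $H_\pm=H\otimes1\pm1\otimes H$, likewise $K_\pm$, and
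$G_\pm=T^a\otimes T^b\pm T^b\otimes T^a$. From $\tau=\frac12\EE-\frac16$ we get
\begin{gather*}
C_1\otimes C_2=\tfrac14(2G_+-H_+-K_-)\EE,\qquad
N_1\otimes N_2=\tfrac14(2G_++H_++K_-)\EE-\tfrac23T^a\otimes T^b,\\
C_1\otimes N_2=\tfrac14(2G_-+H_-+K_+)\EE,\qquad
N_1\otimes C_2=\tfrac14(2G_--H_--K_+)\EE,\\
(T^aT^cT^b+T^bT^cT^a)\otimes T^c=\tfrac12G_+\EE-\tfrac16H\otimes1 .
\end{gather*}
Taking the spin matrix elements of eqs.~\eqref{eq:bil} and \eqref{eq:Wg}, with
$|0\rangle=(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$, yields
table~\ref{tab:amp}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccc}
\toprule
block & I & II & III & IV & V & VI\\
spin & $|0\rangle\langle0|$ & $\bm 1_{S=1}$ & $S_z$ & $|0\rangle\langle1,0|$
 & $|1,0\rangle\langle0|$ & $|1,1\rangle\langle1,-1|$\\
colour & $H_+,G_+$ & $H_+,G_+$ & $K_+$ & $K_-,G_-$ & $K_-,-G_-$ & $H_+,G_+,K_+$\\
\midrule
$V_t$ & $-\frac32,0$ & $\frac12,0$ & $\frac12$ & $-\frac12,0$ & $-\frac12,0$ & $4,0,0$\\[2pt]
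$V_s$ & $0,-2$ & $0,-2$ & 0 & 0 & 0 & 0\\[2pt]
$A_t$ & $-\frac12,0$ & $-\frac12,0$ & $-\frac12$ & $-\frac12,0$ & $-\frac12,0$ & 0\\[2pt]
$A_s$ & $0,-6$ & $0,2$ & 0 & $0,4$ & $0,4$ & $0,-8,0$\\[2pt]
$B_t$ & 0 & 0 & 0 & $-1,0$ & $1,0$ & $0,0,-4$\\[2pt]
$B_s$ & 0 & 0 & 0 & $0,4$ & $0,-4$ & 0\\[2pt]
$S_s$ & $0,-2$ & $0,\frac23$ & 0 & $0,2$ & $0,2$ & $0,4,0$\\[2pt]
$P_s$ & $0,-2$ & $0,\frac23$ & 0 & $0,2$ & $0,2$ & $0,-4,0$\\[2pt]
$48W_g/g_s^2$ & $-3,2$ & $-7,-10$ & 2 & $1,12$ & $1,12$ & $-20,-24,0$\\
\bottomrule
\end{tabular}
\caption{Coefficients of the spin and colour structures. Blocks I--V belong to
$(++)$ and block VI to $(+-)$. In $(++)$, $S_s$ and $P_s$ also share a
spin-2 component. It is absent from all $W_i$, so it does not enter the
interference and is not shown.}
\label{tab:amp}
\end{table}

Let $\langle\cdot,\cdot\rangle$ be the sum over colours, top spins and the two
helicity configurations. The blocks are mutually orthogonal. Using the
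projectors $(1\pm\EE)/2$ and the traces
${\rm Tr}\,T^aT^bT^bT^a=\frac{16}3$, ${\rm Tr}\,T^aT^bT^aT^b=-\frac23$, their
metrics are
\begin{equation}
\mathsf g_{\rm I}=\tfrac13\begin{pmatrix}164&28\\28&86\end{pmatrix},\quad
\mathsf g_{\rm II}=\begin{pmatrix}52&-28\\-28&22\end{pmatrix},\quad
\mathsf g_{\rm IV}=\mathsf g_{\rm V}=\begin{pmatrix}36&-12\\-12&14\end{pmatrix},
\label{eq:metric}
\end{equation}
together with $\mathsf g_{\rm III}=24$ and
$\mathsf g_{\rm VI}=\frac13\mathsf g_{\rm II}\oplus12$.

We also need the total colour of the four tops. Let $(h,g)$ be the first two
entries of a block. The singlet components are $\frac23h+\frac1{12}g$ in I and
$\frac23h-\frac16g$ in II and VI, with weights $48$, $72$ and $24$. The
$\bm{27}$ is the entry $g$ of I, with weight $27$. The decuplets are the
entries $g$ of IV and V, with weight $10$ each. The remainder is octet.

\paragraph{Checks}
The squared singlet components of $W_g/g_s^2$ in blocks I, II and VI are
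$\frac{121}{1728}$, $\frac9{32}$ and $\frac{49}{54}$. After a spin average
$\frac15$ for the last one, they stand in the ratio
$\frac{121}{27}:18:\frac{1568}{135}$. This is the ratio of the two-gluon
tetraquark decay coefficients in eq.~(12) of Ref.~\cite{Sang}. Projecting
instead on two colour-singlet vector mesons gives a $(+-)$ amplitude 28 times
each of the three $(++)$ amplitudes. This reproduces the threshold ratio
$F_2/F_1=3/(28^2+3)=3/787$ for $gg\to J/\psi J/\psi$ in Ref.~\cite{Lansberg}.

\section{Threshold predictions}
With $\beta^2=1-16m^2/\hat s$, the non-relativistic four-body phase space is
$m^4\beta^7/(840\pi^4)$. We include the flux, the average $1/256$, the factor
$1/4$ for identical particles and a factor 2 for the CP-conjugate helicities.
No propagator is singular at threshold, so up to relative corrections
$\mathcal O(\beta^2)$,
\begin{equation}
\hat\sigma_{gg}=\hat\sigma_{\rm thr}\langle W,W\rangle,\qquad
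\hat\sigma_{\rm thr}=\frac{\alpha_s^2\beta^7}{53760\,\pi^2m^2},\qquad
W=W_g+W_{\rm EW}+\frac{m^2}{\Lambda^2}\sum_ic_iW_i .
\end{equation}
The interference terms are therefore
\begin{equation}
\hat\sigma_k=2\hat\sigma_{\rm thr}\frac{m^2}{\Lambda^2}\sum_ic_i\,I_{k,i},\qquad
I_{3,i}=\langle W_g,W_i\rangle,\qquad I_{2,i}=\langle W_{\rm EW},W_i\rangle .
\label{eq:main}
\end{equation}
Table~\ref{tab:prod} lists the inner products. Inserting a row into
eq.~\eqref{eq:WEW} gives $I_2$ exactly, and inserting it into
eq.~\eqref{eq:Wi} gives all the quadratic $\Lambda^{-4}$ terms.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccccc}
\toprule
 & $W_g/g_s^2$ & $V_t$ & $V_s$ & $A_t$ & $A_s$ & $B_t$ & $B_s$ & $S_s$ & $P_s$\\
\midrule
$W_{R,L}$ & $\frac{59}6$ & 468 & 248 & 88 & 1400 & $\pm180$ & $\pm272$ & 192 & 576\\[4pt]
$W_1$ & $-\frac{499}{36}$ & $\frac{76}3$ & $\frac{32}3$ & $-\frac{200}3$
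 & $-\frac{2224}3$ & 0 & 0 & $-\frac{640}3$ & $-\frac{896}3$\\[4pt]
$W_8$ & $-\frac{35}{54}$ & $\frac{1126}9$ & $\frac{68}9$ & $-\frac{128}9$
 & $\frac{2756}9$ & 0 & 0 & $-\frac{928}9$ & $\frac{1312}9$\\
\bottomrule
\end{tabular}
\caption{Exact inner products, from table~\ref{tab:amp} and eq.~\eqref{eq:metric}.}
\label{tab:prod}
\end{table}

The result is most transparent when the EW gauge couplings and $r_{Z,H}$ are
set to zero. Then $I_2=-118y$, $38y$ and $-\frac{176}3y$ for $\OO_{R,L}$,
$\OO_1$ and $\OO_8$, so that
\begin{equation}
\frac{\sigma_2}{\sigma_3}=-6\,\frac{\alpha_t}{\alpha_s}\quad(\OO_{R,L}),\qquad
-\frac{684}{499}\,\frac{\alpha_t}{\alpha_s}\quad(\OO_1),\qquad
+\frac{1584}{35}\,\frac{\alpha_t}{\alpha_s}\quad(\OO_8).
\label{eq:ratios}
\end{equation}
Since $\alpha_t\simeq0.078$ is close to $\alpha_s$, the EW term is not
suppressed at all. Table~\ref{tab:num} gives the full result.

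\begin{table}[ht]
\centering\small
\begin{tabular}{lrrrrrr}
\toprule
 & $I_3$ & Goldstone & Higgs & $Z,\gamma$ & $I_2$ & $\sigma_2/\sigma_3$\\
\midrule
$\OO_{tt}^1$ ($R$) & $12.36$ & $-77.2$ & $20.7$ & $-7.5$ & $-64.0$ & $-5.18$\\
$\OO_{QQ}^{1,8}$ ($L$) & $12.36$ & $-77.2$ & $20.7$ & $-7.9$ & $-64.4$ & $-5.21$\\
$\OO_{Qt}^1$ & $-17.42$ & $42.8$ & $-23.0$ & $5.5$ & $25.3$ & $-1.45$\\
$\OO_{Qt}^8$ & $-0.81$ & $-14.8$ & $-11.1$ & $-1.2$ & $-27.0$ & $+33$\\
\bottomrule
\end{tabular}
\caption{Threshold interference for $m=172$, $m_H=125$, $m_Z=91.19$ and
$v=246.22$~GeV, with $s_w^2=0.223$ and $\alpha_s=0.1$. The three middle
columns add up to $I_2$.}
\label{tab:num}
\end{table}

We find $|\sigma_2|>|\sigma_3|$ for \emph{all} five operators, and Goldstone
exchange is always the largest EW piece. This accounts, at threshold, for the
observation of Ref.~\cite{Aoude} that the $\alpha_s^2\alpha$ term outweighs the
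$\alpha_s^2\alpha_t$ one: the former is mostly a Yukawa effect. The two
interferences have opposite signs, as in the inclusive results, except for
$\OO_{Qt}^8$. There $I_3$ is the small remainder of a cancellation among colour
channels (table~\ref{tab:col}).

\paragraph{Quark-initiated channel}
Two selection rules remove almost all of the $q\bar q$ interference at order
$\beta^7$.

First, four tops at rest have positive parity, so an $s$-channel gluon cannot
produce them through a parity-even interaction. This eliminates gluon, photon,
Higgs and Goldstone exchange in those diagrams, as well as $\OO_1$ and $\OO_8$.

Second, consider two bosons emitted from the light-quark line, whose
propagator is then proportional to $\sigma_z$. The amplitude is proportional to
$\{a_x\pm ia_y,a_z\}$, where $a$ is the field sourced by a $t\bar t$ pair. (The
time component of a $Z$ cancels between the two orderings.) This is pure spin
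2, and it is orthogonal to every contact amplitude, which has spin 1.

Finally, $s$-channel EW diagrams are colour singlets and cannot interfere with
the $s$-channel gluon. Hence only the $V\cdot A$ part of $Z$ exchange survives
in $\sigma_{3,2}$. For an $s$-channel gluon $U,U'=1\pm X_1/2$, so that
$B_t=-2\sigma^j\otimes[\sigma^j,X_1]$ and $\langle B_t,B_t\rangle=384$. The
squared gluon field, $g_s^2/16$, and the average $1/36$ give a factor $4/9$
relative to $gg$. In the normalisation of eq.~\eqref{eq:main},
\begin{equation}
I_{3,i}^{q\bar q}=0,\qquad I_{2,1}^{q\bar q}=I_{2,8}^{q\bar q}=0,\qquad
I_{2,R}^{q\bar q}=-I_{2,L}^{q\bar q}
=-\frac{256}{3}\,\frac{g_Z^2v_ta_t}{4-r_Z}=-0.32 .
\end{equation}
Up to this small term, the ratios in table~\ref{tab:num} are the
$m_{tttt}\to4m$ limits of the tree-level hadronic distributions, for any
collider energy and parton densities.

\section{Predictions beyond the tree level}
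This section gives the NLO QCD terms that are singular as $\beta\to0$, for
$\alpha_s\ll\beta\ll1$. They come from soft and Coulomb gluons, which factorise
from the short-distance amplitude~\cite{BFS,vBKM}. They therefore apply equally
to QCD, EW and contact amplitudes. As we now show, they depend only on the
Casimir $C_{\bm r}=0,3,6,8$ of the total colour
$\bm r=\bm1,\bm8,\bm{10},\bm{27}$.

\paragraph{Coulomb exchange}
Each final-state pair with relative velocity $v_{ij}$ contributes
$-\pi\alpha_s\,\bm T_i\cdot\bm T_j/v_{ij}$. The Born amplitude is constant at
threshold, so the fraction $x$ of the kinetic energy in the relative motion of
a pair is distributed as $x^{1/2}(1-x)^2$. With $v_{ij}^2=8\beta^2x$,
\begin{equation}
\Big\langle\frac1{v_{ij}}\Big\rangle
=\frac{1}{2\sqrt2\,\beta}\,\frac{B(1,3)}{B(\frac32,3)}=\frac{35}{32\sqrt2\,\beta}.
\end{equation}
This average is the same for all six pairs, and
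$\sum_{i<j}\bm T_i\cdot\bm T_j=\frac12(C_{\bm r}-\frac{16}3)$. For photon
exchange the corresponding sum is $-2Q_t^2$.

\paragraph{Soft gluons}
We use the Mellin-space factorisation of Ref.~\cite{vBKM}, in which the
threshold soft anomalous dimension satisfies $2\,{\rm Re}\,\Gamma=-C_{\bm r}$.
Its first-order expansion multiplies each colour channel by
\[
1+\frac{\alpha_s}{\pi}\Big[6\ln^2\bar N-6\ln\bar N\ln\frac{16m^2}{\mu_F^2}
+C_{\bm r}\ln\bar N\Big],\qquad \bar N=Ne^{\gamma_E}.
\]
The Mellin transform of $\beta^{2p}$ tends to $\Gamma(p+1)N^{-p-1}$.
Differentiating with respect to $p$ at $p=\frac72$ shows that, up to
non-singular terms, $\ln\bar N$ is replaced by
\[
\ell=\psi(\tfrac92)+\gamma_E-\ln\beta^2=\tfrac{352}{105}-\ln4\beta^2 .
\]

\paragraph{Corrected interference}
Let $I_k^{\bm r}$ be the colour components of $I_k$, listed in
table~\ref{tab:col}, and let $\bar C_k=\sum_{\bm r}C_{\bm r}I_k^{\bm r}/I_k$.
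For each operator, eq.~\eqref{eq:main} then holds with $I_k\to I_k(1+\delta_k)$,
where
\begin{equation}
\delta_k=\frac{35\pi}{64\sqrt2\,\beta}
\Big[\alpha_s\Big(\frac{16}3-\bar C_k\Big)+4Q_t^2\alpha\Big]
+\frac{\alpha_s}{\pi}\Big[6\ell^2-6\ell\ln\frac{16m^2}{\mu_F^2}
+\bar C_k\,\ell\Big]+\mathcal O(\beta^0).
\label{eq:nlo}
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccc|ccccc}
\toprule
 & \multicolumn{4}{c}{$I_3^{\bm r}/g_s^2$} & & \multicolumn{4}{c}{$I_2^{\bm r}$} & \\
 & $\bm1$ & $\bm8$ & $\bm{10}+\overline{\bm{10}}$ & $\bm{27}$ & $\bar C_3$
 & $\bm1$ & $\bm8$ & $\bm{10}+\overline{\bm{10}}$ & $\bm{27}$ & $\bar C_2$\\
\midrule
$\OO_R$ & $-\frac{15}2$ & $\frac{71}6$ & $10$ & $-\frac92$ & $6.05$
 & $-7.77$ & $-45.87$ & $-1.26$ & $-9.10$ & $3.41$\\[3pt]
$\OO_L$ & $-\frac{15}2$ & $\frac{71}6$ & $10$ & $-\frac92$ & $6.05$
 & $-7.77$ & $-45.25$ & $-2.30$ & $-9.10$ & $3.45$\\[3pt]
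$\OO_1$ & $-\frac{209}{36}$ & $-\frac{11}{36}$ & $-10$ & $\frac94$ & $3.10$
 & $-0.19$ & $19.16$ & $1.78$ & $4.55$ & $4.13$\\[3pt]
$\OO_8$ & $-\frac{691}{216}$ & $\frac{34}{27}$ & $\frac53$ & $-\frac38$ & $-16.6$
 & $-1.18$ & $-24.79$ & $-0.30$ & $-0.76$ & $3.04$\\
\bottomrule
\end{tabular}
\caption{Colour-resolved interference, with the inputs of table~\ref{tab:num}.}
\label{tab:col}
\end{table}

The QCD interference involves cancellations among colour channels, whereas the
EW one is octet-dominated and nearly of one sign. The two thus receive
different corrections, and a common $K$-factor is not justified near
threshold. For $\OO_{R,L}$, Coulomb gluons reduce $|\sigma_3|$ and enhance
$|\sigma_2|$. In the ratio, the double logarithms and $\mu_F$ cancel:
\begin{equation}
\frac{\sigma_3}{\sigma_2}=\frac{I_3}{I_2}
\big[1-\alpha_s(\bar C_3-\bar C_2)\,w(\beta)\big],\qquad
w(\beta)=\frac{35\pi}{64\sqrt2\,\beta}-\frac{\ell}{\pi}.
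\end{equation}
The function $w$ is decreasing, with $0<w<3.4$ for $0.25\le\beta<1$. These
corrections therefore keep $|\sigma_3/\sigma_2|<1$ for all five operators when
$\beta\ge0.25$. At $\beta=0.4$, for example, they move the ratio from $-0.19$
to $-0.10$ for $\OO_{R,L}$, from $-0.69$ to $-0.82$ for $\OO_1$, and from
$0.03$ to $0.14$ for $\OO_8$.

\section{Boosted predictions}
Finally, we consider the tree-level $gg$ interference when the hardest top has
$m\ll p_T\ll\Lambda$, at fixed $p_T^2/\hat s$ and with cuts blind to the top
charges. We work at leading order in $L=\ln(p_T^2/m^2)$.

A collinear logarithm in an interference requires both amplitudes to be
singular. In the contact amplitude both top lines pass through the operator, so
there is no final-state $g\to t\bar t$ splitting. The three-top pole is
cancelled by the contact vertex, and soft quarks are power suppressed. The
$L^2$ term thus arises only when both incoming gluons split collinearly. By
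quasi-collinear factorisation~\cite{CDT}, each supplies a $t$ or a $\bar t$
with density $f(x)=\frac{\alpha_s}{4\pi}[x^2+(1-x)^2]L$. These then undergo
massless $2\to2$ scattering with invariants $s,t,u$.

The $2\to2$ amplitudes are those familiar from compositeness
searches~\cite{ELP}, with scalar exchange added. Up to phases,
\begin{align*}
t_Rt_R:&\quad \mathcal M=2s\Big[(g_s^2\tau+g_R^2)\Big(\frac1t+\frac{\EE}{u}\Big)
+\frac{2c_R}{\Lambda^2}(1+\EE)\Big],\\
t_Lt_R:&\quad \mathcal M=2u\Big[\frac{g_s^2\tau+g_{LR}^2}{t}+\frac{y\,\EE}{u}
+\frac{c_1+c_8\tau}{\Lambda^2}\Big],
\end{align*}
and $t_Lt_L$ follows from $R\to L$. In terms of the EW gauge couplings,
$g_R^2=\frac49g'^2$, $g_L^2=\frac14g^2+\frac1{36}g'^2$ and
$g_{LR}^2=\frac19g'^2$. Using ${\rm Tr}\,\EE=3$, ${\rm Tr}\,\EE\tau=4$ and
${\rm Tr}\,\tau^2=2$, the colour-summed interferences, times $\Lambda^2$, are
\begin{align*}
t_Rt_R:&\quad 16c_R(4g_s^2+12g_R^2)\Big(\frac{s^2}{t}+\frac{s^2}{u}\Big),\\
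t_Lt_R:&\quad 8(2c_8g_s^2+9c_1g_{LR}^2)\frac{u^2}{t}+8y(3c_1+4c_8)\,u .
\end{align*}
We now sum over $tt$, $\bar t\bar t$, $t\bar t$ and $\bar tt$ scattering, which
have equal luminosities. This symmetrises the expressions in $s,t,u$. The
Yukawa term becomes proportional to $s+t+u$ and \emph{vanishes}. All the
remaining terms share the function
$\sum_{\rm perms}u^2/t=-(s^2+t^2+u^2)^2/(2stu)$, and we obtain
\begin{gather}
d\hat\sigma_{\rm int}=-\frac{\mathcal C}{\Lambda^2}\int dx_1dx_2\,f(x_1)f(x_2)\,
\frac{(s^2+t^2+u^2)^2}{72\pi\,s^3tu}\,dt+\mathcal O(L),\nonumber\\
\mathcal C=g_s^2\,(4c_R+4c_L+2c_8)+12g_R^2c_R+12g_L^2c_L+9g_{LR}^2c_1 .
\label{eq:boost}
\end{gather}

For the inputs of table~\ref{tab:num}, $\sigma_2/\sigma_3$ tends to
$3g_R^2/g_s^2=0.13$ for $\OO_{tt}^1$, to $3g_L^2/g_s^2=0.26$ for
$\OO_{QQ}^{1,8}$, and to zero for $\OO_{Qt}^8$. The hierarchy is therefore
reversed for these four operators. Only $\OO_{Qt}^1$, which has no $L^2$ term
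in $\sigma_3$, remains EW-dominated. For $\OO_{tt}^1$ and $\OO_{QQ}^{1,8}$, the
QCD interference is positive at threshold and negative here, so it must change
sign across phase space. Moreover, all operators produce the same shape at this
accuracy. Charge-blind, spin-summed boosted data thus constrain only the
combination $\mathcal C$ at linear order, while the threshold region probes a
different direction.

\section{Summary and conclusions}
We have obtained the threshold interference of all 4-heavy operators in closed
form, at both leading coupling orders and in both partonic channels. The
dominance of the formally subleading term holds there for every operator and is
driven by Goldstone exchange. It survives the threshold-singular NLO
corrections of eq.~\eqref{eq:nlo}, which differ between the QCD and EW terms.
It is not universal, however: by eq.~\eqref{eq:boost}, QCD dominates the
boosted region for all operators except $\OO_{Qt}^1$.

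Our results are limits. The peak of the LHC distribution, near
$m_{tttt}=1.3$~TeV~\cite{DRV}, lies between them. We have not computed the
non-singular NLO terms, integrated hadronic rates or new bounds on the Wilson
coefficients. Eq.~\eqref{eq:nlo} fixes the threshold singularities that a
complete NLO calculation must reproduce, and table~\ref{tab:col} supplies the
colour-resolved input for resumming them.

\end{document}
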